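\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\title{\bf Asymptotic Estimates and Uniqueness for an Elliptic Problem in
Convex Domains of High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.-} We study all positive Dirichlet
solutions of $-\Delta u+\lambda u=u^p$ in convex domains of $\R^n$ with pinched
curvature. No symmetry and no bound on the energy or the Morse index is assumed.
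We identify a limit problem for $n\to\infty$ and show that it has exactly one
solution. For $p\le 1+(4-\e)/n$, that is, in almost the whole subcritical range,
every positive solution converges to it and asymptotically minimizes the Sobolev
quotient. For $p\le1+c_0/n$, with $c_0$ independent of $n$, we prove uniqueness
and nondegeneracy.

\noindent{\bf Classification AMS:} 35J61, 35A02}

\section{Introduction and Main Results}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded convex domain with first
Dirichlet eigenvalue $\lambda_1$. For $\lambda>-\lambda_1$ and subcritical $p>1$
we consider
$$
(P_{\lambda,p})\qquad -\Delta u+\lambda u=u^p,\quad u>0\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega .
$$
Its least energy solutions are those which attain
$$
c_{\lambda,p}^2=\inf_{H^1_0(\Omega)\setminus\{0\}}J_\lambda,\qquad
J_\lambda(u)=\frac{\int_\Omega|\nabla u|^2+\lambda\int_\Omega u^2}
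{(\int_\Omega|u|^{p+1})^{2/(p+1)}} .
$$

For $n=2$, El Mehdi and Grossi \cite{EG} found the limit problem of these
solutions as $p\to\infty$. They used it to study their shape and nondegeneracy,
with uniqueness as a further goal. The underlying conjecture, going back to
\cite{GNN,D}, is that in a convex domain there is only one positive solution.
For $n=2$ and $\lambda=0$ it was proved for least energy solutions by Lin
\cite{L}, for large $p$ in \cite{DGIP}, and very recently in full in
\cite{CLPZZ,BCDT}. These proofs are two dimensional, and the conjecture is open
for $n\ge3$. There, apart from the ball, the published results that we know are
perturbative. They concern domains close to a ball \cite{Z}, exponents close to
$1$ \cite{L,DGP}, or exponents close to the critical one (see for instance
\cite{G}).

The subcritical interval is $0<p-1<4/(n-2)$. Our aim is to obtain information on
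\emph{all} solutions in a fixed proportion of this interval, uniformly in $n$.
We keep the scheme of \cite{EG}, but the large parameter is now the dimension.
The starting point is a recent result on the logarithmic equation. A log-concave
solution of that equation had been found earlier in \cite{GMS}.

\begin{thm}[\cite{Log}]\label{t:11}
In a bounded convex domain, $-\Delta U=U\log U^2$ has exactly one positive
solution vanishing on the boundary. It satisfies $D^2(-\log U)>I$.
\end{thm}

If $u^{p-1}$ stays close to a constant $\Lambda$ on most of the mass of $u^2$,
then $u^{p-1}\approx\Lambda+\Lambda\log(u^{p-1}/\Lambda)$ there. This suggests
the following ``limit problem'' for $w>0$, $a\in\R$ and $\Lambda>0$:
\begin{equation}\label{e:Q}
\left\{\begin{array}{l}
-\Delta w=\big((p-1)\Lambda\log w+a\big)w\ \text{ in }\Omega,\qquad
w=0\ \text{ on }\partial\Omega,\\[1mm]
\int_\Omega w^2=1,\qquad \Lambda=\int_\Omega|\nabla w|^2+\lambda .
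\end{array}\right.
\end{equation}
Theorem \ref{t:11} determines $w$ once $\Lambda$ is known. It says nothing about
the equation for $\Lambda$, which is where the size of $p$ enters.

\begin{thm}\label{t:12}
Let $\Omega$ be a smooth bounded convex domain, $\lambda>-\lambda_1$ and
$1<p<1+4/n$. Then \eqref{e:Q} has exactly one solution $(w,a,\Lambda)$.
\end{thm}

Fix $K\ge2$ and $0<\e<1$. Let $\mathcal D(K)$ be the class of smooth convex
domains, in any dimension, with diameter at most $K$ and principal curvatures at
most $1$. Let $\mathcal D^+(K)$ be the subclass where the curvatures are also at
least $1/K$. After a dilation, $\mathcal D^+(K)$ contains every convex domain
whose largest and smallest principal curvatures have ratio at most $K/2$. We
assume
$$
(H)\qquad 1<p\le1+\frac{4(1-\e)}{n},\qquad
-(1-\e)\lambda_1\le\lambda\le K\lambda_1 .
$$
Throughout, $C,c,c_0,n_0$ are positive constants depending \emph{only on $K$ and
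$\e$}. We write $W_2$ for the quadratic Wasserstein distance, and
$h(f)=-\int f^2\log f^2$ when $\int f^2=1$.

\begin{thm}\label{t:13}
Let $\Omega\in\mathcal D(K)$, assume $(H)$, and let $(w,a,\Lambda)$ solve
\eqref{e:Q}. Let $u$ be any solution of $(P_{\lambda,p})$ and set
$d\mu=u^2dx/\int u^2$. Then\\
{\bf i.} $\|u^{p-1}/\Lambda-1\|_{L^2(\mu)}\le Cn^{-1/6}$.\\
If moreover $\Omega\in\mathcal D^+(K)$ and $\lambda\le\e\lambda_1$, then\\
{\bf ii.} $W_2(\mu,w^2dx)\le Cn^{-1/6}$.\\
{\bf iii.} For $n\ge n_0$,
$\big|\log J_\lambda(u)-\log\Lambda-\frac{p-1}{p+1}h(w)\big|\le Cn^{-1/6}$. In
particular
$$c_{\lambda,p}^2\le J_\lambda(u)\le(1+Cn^{-1/6})\,c_{\lambda,p}^2 .$$
\end{thm}

Thus, in high dimension, all solutions have the same height and the same profile
to leading order. In a smaller part of the subcritical interval, still of fixed
proportion, they coincide exactly.

\begin{thm}\label{t:14}
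There is $c_0>0$ with the following property. Let $n\ge2$ and
$\Omega\in\mathcal D^+(K)$, assume $(H)$, and let $p\le1+c_0/n$. Then
$(P_{\lambda,p})$ has exactly one solution. It is nondegenerate, has Morse index
one, and $D^2(-\log u)\ge cn\,I$.
\end{thm}

These results do not settle the conjecture. For $c_0/n<p-1<4/n$ we obtain only
asymptotic uniqueness, and the bounds on the curvature are used in an essential
way.

Theorem \ref{t:12} is proved in Section 2, by a mass transport argument in the
style of \cite{CNV}. Theorem \ref{t:13} is proved in Section 3. There we compare
$u$ with solutions of the logarithmic equation by running two diffusions with the
same noise, a device that Funaki and Spohn \cite{FS} used to prove uniqueness of
Gibbs states. In Section 4 we prove Theorem \ref{t:14}. We construct one
uniformly log-concave solution by a continuity argument of the type of
\cite{SWYY}, and compare any other solution with it by Bernstein's method.

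\section{Proof of Theorem \ref{t:12}}

We set $\alpha=p-1$. Let $\mathcal P$ be the set of $f\in C^2(\bar\Omega)$ with
$f>0$ in $\Omega$ and with $f=0$, $\nabla f\ne0$ on $\partial\Omega$. Let $d$ be
the distance to $\partial\Omega$, and let $\nu=-\nabla d$ near $\partial\Omega$.
For $f\in\mathcal P$ we have
\begin{equation}\label{e:bd}
-2\nabla\log f=2\nu/d+O(1)\quad\text{near }\partial\Omega ,
\end{equation}
where the bounded term depends on $f$.

Let $k>0$. By Theorem \ref{t:11} and scaling, there is a unique $w_k>0$ vanishing
on $\partial\Omega$, with $\int w_k^2=1$, such that $-\Delta w_k/w_k-k\log w_k$
is constant. Schauder estimates and the Hopf lemma of \cite{V} give
$w_k\in\mathcal P$. We put
$$
e(k)=\int|\nabla w_k|^2,\quad d\mu_k=w_k^2dy,\quad V_k=-2\log w_k,\quad
\eta=\nabla V_k,\quad L_k=\Delta-\eta\cdot\nabla ,
$$
and $\tau=\eta-ky$, $S=D\tau=D^2V_k-kI$. Theorem \ref{t:11} gives $S\ge0$. The
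equation says that
\begin{equation}\label{e:Vk}
\Delta V_k-\tfrac12|\eta|^2+kV_k\ \text{ is constant.}
\end{equation}
Differentiating, we find $L_k\eta=-k\eta$, hence $L_k\tau=0$. Integration by
parts gives
\begin{equation}\label{e:int}
\int|\eta|^2d\mu_k=4e(k),\quad \int y\cdot\eta\,d\mu_k=n,\quad
\int\tr S\,d\mu_k=\int\eta\cdot\tau\,d\mu_k=4e(k)-nk .
\end{equation}

The next inequality is a version for convex domains of the Euclidean logarithmic
Sobolev inequality. Equality holds for $f=w_k$.

\begin{pro}\label{p:21}
For every $f\in\mathcal P$ with $\int f^2=1$,
$$
\int|\nabla f|^2\ \ge\ e(k)+\frac{nk}{4}\Big(e^{2(h(w_k)-h(f))/n}-1\Big).
$$
\end{pro}
\begin{pf}
Put the origin at the barycenter of $\mu_k$. Since $\tau$ is monotone,
$\int y\cdot\tau\,d\mu_k\ge\tau(0)\cdot\int y\,d\mu_k=0$. By \eqref{e:int} this
means $\int|y|^2d\mu_k\le n/k$.

Let $\nabla\psi$ be the Brenier map from $\mu_k$ to $f^2dx$, and $\nabla\varphi$
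its inverse. We extend $\psi$ and $\varphi$ to convex functions on $\R^n$ with
gradients in $\bar\Omega$, and call $\psi_j,\varphi_j$ their mollifications. By
\cite{M}, for almost every $y$ the Alexandrov Hessian $A=D^2\psi(y)$ is
invertible, $D^2\varphi(\nabla\psi(y))=A^{-1}$, and
$w_k^2=f^2(\nabla\psi)\det A$. Hence $\int\log\det A\,d\mu_k=h(f)-h(w_k)$. The
arithmetic--geometric mean inequality and Jensen's inequality give
\begin{equation}\label{e:g}
\int\tr A^{-1}d\mu_k\ge ng,\qquad g:=e^{(h(w_k)-h(f))/n}.
\end{equation}

The tensor $w_k^2S=2\nabla w_k\otimes\nabla w_k-2w_kD^2w_k-kw_k^2I$ is continuous
on $\bar\Omega$. It is divergence free because $L_k\tau=0$. By convexity of
$\Omega$,
$$
\int S:(D^2\psi_j-I)\,d\mu_k
=2\int_{\partial\Omega}|\nabla w_k|^2\,\nu\cdot(\nabla\psi_j-y)\le0 .
$$
Since $S\ge0$, Fatou's lemma gives $\int S:A\,d\mu_k\le\int\tr S\,d\mu_k$. As
$A+A^{-1}\ge2I$, we get
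\begin{equation}\label{e:SA}
\int S:A^{-1}d\mu_k\ge\int\tr S\,d\mu_k=4e(k)-nk .
\end{equation}

Let $F(y)=\tau+kgy=\eta+k(g-1)y$, and let $F_s(y)=F(sy)$ for $\frac12<s<1$. Then
$F_s$ is smooth on $\bar\Omega$, $DF_s\ge0$, and
$$
\int f^2\,DF_s(\nabla\varphi_j):D^2\varphi_j
=-2\int f\nabla f\cdot F_s(\nabla\varphi_j)
\le2\int|\nabla f|^2+\frac12\int f^2|F_s(\nabla\varphi_j)|^2 .
$$
We let $j\to\infty$, change variables, and let $s\to1$. On the left we use
Fatou's lemma. On the right we use dominated convergence, which applies because
$d\,|F_s|$ is bounded uniformly in $s$. The result is
$$
\int(S+kgI):A^{-1}d\mu_k\le2\int|\nabla f|^2+\frac12\int|F|^2d\mu_k .
$$
Set $R=4e(k)+nk(g^2-1)$. By \eqref{e:g} and \eqref{e:SA}, the left side is at
least $R$. Also
$$\int|F|^2d\mu_k\le4e(k)+2nk(g-1)+nk(g-1)^2=R.$$
Hence $\int|\nabla f|^2\ge R/4$.
\end{pf}

\begin{cor}\label{c:22}
For $k>k'>0$ we have
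$$
0\le e(k)-e(k')\le\tfrac n4(k-k'),\qquad
\lambda_1\le e(k)\le\lambda_1+\tfrac{n}4k .
$$
\end{cor}
\begin{pf}
Let $G=e^{2(h(w_{k'})-h(w_k))/n}$. Applying Proposition \ref{p:21} twice, we get
$$
\tfrac n4k'(G-1)\le e(k)-e(k')\le\tfrac n4k(1-G^{-1}).
$$
This forces $1\le G\le k/k'$, and the first claim follows. For the second, take
for $f$ the first eigenfunction.
\end{pf}

\begin{pfn}{Theorem \ref{t:12}}
Problem \eqref{e:Q} is equivalent to $w=w_{\alpha\Lambda}$ and $q(\Lambda)=0$,
where
$$q(s)=s-\lambda-e(\alpha s),\qquad s>0.$$
By Corollary \ref{c:22}, the difference quotients of $q$ lie in
$[1-n\alpha/4,1]$, and $q(0^+)=-(\lambda+\lambda_1)<0$. Since $n\alpha<4$, $q$
has exactly one zero.
\end{pfn}

Under $(H)$ the same argument gives
\begin{equation}\label{e:q}
(s-\Lambda)q(s)\ge\e(s-\Lambda)^2,\qquad
\lambda+\lambda_1\le\Lambda\le(\lambda+\lambda_1)/\e .
\end{equation}

\section{Proof of Theorem \ref{t:13}}

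Let $\Omega\in\mathcal D(K)$ and assume $(H)$. By Blaschke's rolling theorem,
each boundary point is touched by a unit ball contained in $\Omega$. Testing with
$1-|x|^2$ in such a ball, and using $n\int f^2=-2\int f\,x\cdot\nabla f$, we find
\begin{equation}\label{e:l1}
\frac{n^2}{4K^2}\le\lambda_1\le\frac{n(n+4)}2 .
\end{equation}
Thus $|\lambda|\le Cn^2$ and $cn^2\le\Lambda\le Cn^2$.

Any solution $u$ of $(P_{\lambda,p})$ belongs to $\mathcal P$. We put
$$
b=u^\alpha,\qquad \xi=-2\nabla\log u,\qquad L=\Delta-\xi\cdot\nabla ,
$$
and write $\|\cdot\|$ for the norm of $L^2(\mu)$. The equation yields
\begin{equation}\label{e:id}
\nabla b=-\tfrac\alpha2b\,\xi,\qquad L\xi=-\alpha b\,\xi,\qquad
L(1/u)=(b-\lambda)/u .
\end{equation}
Testing it with $uF$, where $F$ is bounded and $\nabla F\in L^2(\mu)$, we obtain
\begin{equation}\label{e:test}
\int F|\xi|^2d\mu=4\int F(b-\lambda)\,d\mu+2\int\nabla F\cdot\xi\,d\mu .
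\end{equation}

We first need a bound with the right dependence on $n$. It is a gradient estimate
in the manner of \cite{LY}.

\begin{lem}\label{l:31}
Let $x_0$ be a maximum point of $u$. Then $B(x_0,1)\subset\Omega$ and
$|\xi|\le Cn$ in $B(x_0,\frac12)$. Moreover
$$b\le Cn^2\ \text{ in }\Omega,\qquad \|\xi\|\le Cn,\qquad \|\nabla b\|\le Cn^2 .$$
\end{lem}
\begin{pf}
Let $|\theta|=1$ and $m=\max_{\bar\Omega}x\cdot\theta$. Take
$y\in\partial\Omega$ with $y\cdot\theta>m-1$. Since $B(y-\nu,1)\subset\Omega$, we
have $\nu\cdot\theta\ge y\cdot\theta-(m-1)>0$. So the chord from $y$ in the
direction $-\theta$ has length at least $2(y\cdot\theta-m+1)$. Hence the moving
plane method \cite{GNN} applies down to the plane $x\cdot\theta=m-1$, and
$x_0\cdot\theta\le m-1$. As $\theta$ is arbitrary, $B(x_0,1)\subset\Omega$.

Let $v=|\nabla\log u|^2$ and $G=v+\frac\e4b$. We have
$\Delta\log u=\lambda-v-b$ and
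$$
Lv=2|D^2\log u|^2-2\alpha vb,\qquad Lb=\alpha b(pv-b+\lambda).
$$
Since $n\alpha\le4(1-\e)$ and $(v+b)^2-4(1-\e)vb\ge\e(v+b)^2$, it follows that
$$
\tfrac n2LG\ge(v+b-\lambda)^2-4(1-\e)vb-\tfrac\e2b(b+|\lambda|)
\ge\tfrac\e4G^2-Cn^4 .
$$
Let $\chi=(\frac9{16}-|x-x_0|^2)^2$, and let $M$ be the maximum of $\chi G$ on
$B(x_0,\frac34)$. At a maximum point,
$$0\ge\chi LG+GL\chi-2G|\nabla\chi|^2/\chi,\qquad L\chi\ge-Cn-C\sqrt M .$$
Multiplying by $\chi$ gives $M^2/n\le C(n^3+nM+M^{3/2})$, so $M\le Cn^2$. This
proves the pointwise bounds. The others follow from \eqref{e:test} with $F=1$ and
from \eqref{e:id}.
\end{pf}

We now introduce the coupling. Let $X_0$ have law $\mu$. Let $k=k(X_0)$ be a
measurable function of $X_0$ with finitely many positive values. Given $X_0$, let
$Y_0$ have law $\mu_k$. With a single independent Brownian motion $\omega$, we
solve
$$
dX_t=-\xi(X_t)\,dt+\sqrt2\,d\omega_t,\qquad
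dY_t=-\eta(Y_t)\,dt+\sqrt2\,d\omega_t .
$$
By \eqref{e:id}, $1/u$ is a Lyapunov function for $X$. In the same way $1/w_k$ is
one for $Y$. So neither process reaches $\partial\Omega$.

The process $X$ is stationary and reversible. Given $X_0$, the process $Y$ is
stationary with law $\mu_k$. The semigroup $P_t$ of $X$ is the one associated
with the form $\int|\nabla f|^2d\mu$, whose domain contains $b$. Hence the
spectral theorem and Lemma \ref{l:31} give
\begin{equation}\label{e:slow}
\E|b(X_t)-b(X_0)|^2=2\int b\,(b-P_tb)\,d\mu\le Ctn^4,\qquad
\|\nabla P_tb\|\le Cn^2 .
\end{equation}

For given $k$, the pair $(X,Y)$ has generator
$$
\mathcal A=\sum_i(\partial_{x_i}+\partial_{y_i})^2-\xi(x)\cdot\nabla_x
-\eta(y)\cdot\nabla_y .
$$
Suppose that $\Psi(x,y)$ is smooth and bounded below, and that
$\mathcal A\Psi\le f_2-f_1$ with $f_1,f_2\ge0$. It\^o's formula, localization and
Fatou's lemma then give, along the process,
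\begin{equation}\label{e:ito}
\E\Psi_T+\E\int_0^Tf_1\,dt\le\E\Psi_0+\E\int_0^Tf_2\,dt .
\end{equation}
The value of the lower bound of $\Psi$ plays no role. We write $z=x-y$ and
$\delta=\xi(x)-\eta(y)$.

\begin{lem}\label{l:32}
The function $\Phi=z\cdot\delta-\frac k2|z|^2$ is bounded below on
$\Omega\times\Omega$, and
$$\mathcal A\Phi=-|\delta|^2+(k-\alpha b(x))\,z\cdot\xi(x).$$
\end{lem}
\begin{pf}
If $x$ is near $\partial\Omega$ and $y\in\Omega$, convexity gives
$(x-y)\cdot\nu(x)\ge-d(x)$. By \eqref{e:bd}, $z\cdot\xi(x)$ is bounded below. The
same holds for $-z\cdot\eta(y)$.

The operators $\partial_{x_i}+\partial_{y_i}$ annihilate $z$, and
$\mathcal Az=-\delta$. Therefore
$$
\mathcal A(z\cdot\delta)=-|\delta|^2+z\cdot(k\eta-\alpha b\xi),\qquad
\mathcal A|z|^2=-2z\cdot\delta ,
$$
and the formula follows.
\end{pf}

\begin{pfn}{Theorem \ref{t:13}, i}
By \eqref{e:slow}, $b(X_t)$ varies slowly, so we freeze it at time zero. Let
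$\beta=n\lceil b(X_0)/n\rceil$ and $k=\alpha\beta\le Cn$. By Corollary
\ref{c:22},
$$\E\big[\,|\eta(Y_t)|^2\mid X_0\big]=4e(k)\le Cn^2 .$$
Thus $\E|\Phi_t|\le Cn$ for all $t$. Take $T=n^{-2/3}$. For $t\le T$, the
Cauchy--Schwarz inequality and \eqref{e:slow} give
$$
\E\,|k-\alpha b(X_t)|\,|z_t|\,|\xi(X_t)|
\le\frac Cn\,(n^2\sqrt T+n)\,n\le Cn^{5/3}.
$$
Since $n/T=n^{5/3}$, Lemma \ref{l:32} and \eqref{e:ito} provide a time $t\le T$
with
\begin{equation}\label{e:delta}
\E|\delta_t|^2\le Cn^{5/3}.
\end{equation}

Let $g=b-\Lambda$, so that $|g|\le Cn^2$. Writing
$|\xi|^2-|\eta|^2=2\eta\cdot\delta+|\delta|^2$, we deduce from \eqref{e:delta}
that
$$
\E\big[g(X_0)\big(|\xi(X_t)|^2-|\eta(Y_t)|^2\big)\big]
\le Cn^{11/6}\|g\|+Cn^{11/3}.
$$
We evaluate the two terms on the left. By reversibility, \eqref{e:test} with
$F=P_tg$, and \eqref{e:slow},
$$
\E[g(X_0)|\xi(X_t)|^2]=\int P_tg\,|\xi|^2d\mu
=4\int g\,(b-\lambda)\,d\mu+O(n^{10/3}).
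$$
By Corollary \ref{c:22},
$$
\E[g(X_0)|\eta(Y_t)|^2]=4\,\E[g(X_0)e(\alpha\beta)]
=4\int g\,e(\alpha b)\,d\mu+O(n^3).
$$
Together with \eqref{e:q}, this gives
$$
\e\|g\|^2\le\int g\,q(b)\,d\mu\le Cn^{11/6}\|g\|+Cn^{11/3}.
$$
Hence $\|g\|\le Cn^{11/6}$. Since $\Lambda\ge cn^2$, part i follows.
\end{pfn}

From now on $\Omega\in\mathcal D^+(K)$, $\lambda\le\e\lambda_1$, and
$k=\alpha\Lambda$ is constant, so that $w_k=w$. We put the origin at the maximum
point of $w$. Then $\zeta=V_k-\frac k2|y|^2$ is convex, has gradient $\tau$, and
is minimal at $0$. The following function will let us exploit the curvature of
$\partial\Omega$.

\begin{lem}\label{l:33}
The function $\Theta=y\cdot\tau-\zeta+\zeta(0)$ satisfies
$$0\le\Theta\le K|\tau|,\qquad L_k\Theta\ge\tfrac12|\tau|^2+cn^2 .$$
\end{lem}
\begin{pf}
Convexity gives $0\le\Theta\le y\cdot\tau$. From $L_k\tau=0$ we get
$L_k\Theta=\tr S$. By \eqref{e:Vk},
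$$\tr S=\tfrac12|\tau|^2+k\Theta+m$$
for some constant $m$. We integrate against $\mu_k$ and use \eqref{e:int},
$\eta=\tau+ky$ and $\Theta\le y\cdot\tau$. This gives
$$
m\ge\frac12\int|\tau|^2d\mu_k\ge
\frac{(\int\eta\cdot\tau\,d\mu_k)^2}{2\int|\eta|^2d\mu_k}
=\frac{(4e(k)-nk)^2}{8e(k)} .
$$
Since $nk\le4(1-\e)\Lambda$ and $\Lambda=e(k)+\lambda$, we have
$$4e(k)-nk\ge4\e\,e(k)-4(1-\e)\lambda\ge4\e^2\lambda_1 .$$
As $e(k)\le Cn^2$, \eqref{e:l1} gives $m\ge cn^2$.
\end{pf}

\begin{pfn}{Theorem \ref{t:13}, ii}
Let $\sigma=1/(2K^2)$ and $\Psi=\Phi-\sigma|z|^2\Theta(y)$. By Blaschke's
theorem, $\Omega$ lies in a ball of radius $K$ tangent at any prescribed boundary
point. For $y$ near $\partial\Omega$ this gives
$(y-x)\cdot\nu(y)\ge|z|^2/(2K)-2d(y)$. By \eqref{e:bd},
$$
-z\cdot\eta(y)\ge\frac{|z|^2}{Kd(y)}-O(1),\qquad
\sigma|z|^2\Theta(y)\le\frac{|z|^2}{Kd(y)}+O(1).
$$
Hence $\Psi$ is bounded below. Next,
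$$
\mathcal A\Psi=-|\delta|^2-\alpha g\,z\cdot\xi-\sigma|z|^2L_k\Theta
+2\sigma\Theta\,z\cdot\delta .
$$
The last term is at most $|\delta|^2+\frac\sigma2|\tau|^2|z|^2$. By Lemma
\ref{l:33} and Young's inequality,
$$\mathcal A\Psi\le-cn^2|z|^2+Cn^{-4}g^2|\xi|^2 .$$
Taking $F=g^2$ in \eqref{e:test} and using part i, we find
$$\int g^2|\xi|^2d\mu\le Cn^2\|g\|^2+Cn^5\le Cn^{17/3}.$$
For every $t$ we have $\E|z_t|^2\ge W_2^2(\mu,\mu_k)$, and $\E\Psi_0$ is finite.
We divide \eqref{e:ito} by $T$ and let $T\to\infty$. This yields
$n^2W_2^2(\mu,\mu_k)\le Cn^{5/3}$.
\end{pfn}

\begin{pfn}{Theorem \ref{t:13}, iii}
Let $f=u/\|u\|_{L^2(\Omega)}$ and $\ell=\int\log b\,d\mu$. Since
$J_\lambda(u)=(\int u^{p+1})^{\alpha/(p+1)}$, we have
\begin{equation}\label{e:J}
\log J_\lambda(u)=\frac{\alpha}{p+1}\Big(h(f)+\log\int b\,d\mu\Big)
+\frac{2}{p+1}\,\ell .
\end{equation}
The HWI inequality for Lebesgue measure \cite{OV} states that
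$$h(f_1)-h(f_2)\le2\|\nabla f_2\|_{L^2}\,W_2(f_1^2dx,f_2^2dx).$$
With part ii it gives $|h(f)-h(w)|\le Cn^{5/6}$. By part i and Jensen's
inequality,
$$\ell\le\log\int b\,d\mu=\log\Lambda+O(n^{-1/6}).$$

It remains to bound $\ell$ from below. We have
$\log b-\ell=\frac\alpha2(\log f^2+h(f))$. The Euclidean logarithmic Sobolev
inequality and the bound $|\Omega|\le(C/\sqrt n)^n$ give
$$h(f)\ge\frac n2\log\frac{2\pi en}{\|\xi\|^2}\ge\log|\Omega|-Cn .$$
Moreover $\mu(f^2<e^{-s}/|\Omega|)\le e^{-s}$ for $s>0$. Therefore
$\|(\log b-\ell)_-\|\le C$.

Let $\Gamma=\{b\ge\Lambda/2\}$. By part i,
$\mu(\Gamma^c)\le Cn^{-1/3}\le\frac12$ for $n\ge n_0$. On $\Gamma$ we have
$\log b\ge\log\Lambda-2|g|/\Lambda$. Hence
$$
0=\int(\log b-\ell)\,d\mu\ge(\log\Lambda-\ell)\mu(\Gamma)
-\frac{2\|g\|}\Lambda-C\mu(\Gamma^c)^{1/2},
$$
and so $\ell\ge\log\Lambda-Cn^{-1/6}$. Now \eqref{e:J} gives the first claim.
Applying it also to a least energy solution gives the second.
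\end{pfn}

\section{A uniqueness and nondegeneracy result}

In this section $\Omega\in\mathcal D^+(K)$, $(H)$ holds, and $\alpha\le c_0/n$.
We set $\gamma_0=1/(16K^2)$. By Lemma \ref{l:31}, every solution satisfies
$$\kappa:=\alpha b\le\bar\kappa:=Cc_0n .$$
Using \eqref{e:l1}, we take $c_0$ so small, independently of $n$, that
\begin{equation}\label{e:c0}
4K^2\bar\kappa^2\le\lambda_1,\qquad 4\alpha\bar\kappa<\gamma_0,\qquad
\bar\kappa<\gamma_0n .
\end{equation}

For $f\in\mathcal P$, write $V=-2\log(f/\max f)$. Let $\mathcal P^+$ be the set
of those $f$ for which $D^2V>0$ in $\Omega$. For $f\in\mathcal P^+$ with maximum
point $x_0$, we define
$$
Z=n+(x-x_0)\cdot\nabla V-V,\qquad
\gamma(f)=\min\Big\{\frac1{K^2},\ \inf_{x\in\Omega,\,|\theta|=1}
\frac{D^2V(\theta,\theta)}{Z}\Big\}.
$$
By convexity, $n\le Z\le n+K|\nabla V|$.

\begin{lem}\label{l:41}
The set $\mathcal P^+$ is open in $\mathcal P$ for the $C^2$ norm. The function
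$\gamma$ is positive and continuous on it. If $\gamma(f)<K^{-2}$, the infimum is
attained in $\Omega$.
\end{lem}
\begin{pf}
Only the behavior at the boundary needs attention. Let $f_j\to f\in\mathcal P^+$
in $C^2$, let $x_j\to\bar x\in\partial\Omega$, and let $\theta_j\to\theta$ be
unit vectors. We have
$$f_jD^2V_j=2\nabla f_j\otimes\nabla f_j/f_j-2D^2f_j .$$
If $\theta$ is not tangent at $\bar x$, then
$f_jD^2V_j(\theta_j,\theta_j)\to+\infty$ at $x_j$. If it is tangent, the lower
limit is at least $-2D^2f(\bar x)(\theta,\theta)\ge2|\nabla f(\bar x)|/K$. This
proves that $\mathcal P^+$ is open. The maximum points of the $f_j$ converge to
$x_0$, and so
$$f_jZ_j(x_j)\to2|\nabla f(\bar x)|\,(\bar x-x_0)\cdot\nu\le2K|\nabla f(\bar x)| .$$
Thus the quotient defining $\gamma$ has lower limit at least $K^{-2}$ along such
sequences. The other claims follow.
\end{pf}

\begin{lem}\label{l:42}
If $u\in\mathcal P^+$ solves $(P_{\lambda,p})$, then $\gamma(u)\ne\gamma_0$. The
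first eigenfunction $\phi_1$ belongs to $\mathcal P^+$, and
$\gamma(\phi_1)>\gamma_0$.
\end{lem}
\begin{pf}
Take $x_0=0$ and let $H=D^2V$. From \eqref{e:id},
$$
LH=H^2-\kappa H+\tfrac\alpha2\kappa\,\xi\otimes\xi,\qquad
LZ=\tfrac12|\xi|^2+2(b-\lambda)-\kappa\,x\cdot\xi .
$$
Testing the equation with $\phi_1$ shows that $\max b\ge\lambda+\lambda_1$. Since
$b=(\max b)e^{-\alpha V/2}$ and $0\le V\le K|\xi|$, we get
$b-\lambda\ge\lambda_1-\frac12K\bar\kappa|\xi|$. By \eqref{e:c0},
$$
LZ\ge\tfrac12|\xi|^2+2\lambda_1-2K\bar\kappa|\xi|\ge
R:=\tfrac14|\xi|^2+\lambda_1 .
$$
By \eqref{e:l1} we also have $Z^2\le8K^2R$.

Suppose $\gamma=\gamma(u)<K^{-2}$, and let $(x,\theta)$ attain the infimum. The
function $H(\theta,\theta)-\gamma Z$ has a zero minimum at $x$, and
$H\theta=\gamma Z\theta$ there. Applying $L$ at $x$, we obtain
$$\gamma R\le\gamma^2Z^2+\tfrac\alpha2\bar\kappa|\xi|^2 .$$
Consequently $\gamma\le8K^2\gamma^2+2\alpha\bar\kappa$. By \eqref{e:c0} this
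fails for $\gamma=\gamma_0$.

For $\phi_1$ we have $D^2(-\log\phi_1)\ge\pi^2K^{-2}I$ by \cite{AC}. The same
computation applies with $\alpha=\kappa=0$ and $b-\lambda=\lambda_1$. It gives
$\gamma(\phi_1)\ge2\gamma_0$.
\end{pf}

\begin{lem}\label{l:43}
A solution $u\in\mathcal P^+$ with $\gamma(u)\ge\gamma_0$ is nondegenerate and
has Morse index one.
\end{lem}
\begin{pf}
The second variation in the direction $u\phi$ is a positive multiple of
$$\int|\nabla\phi|^2d\mu-\int\kappa\phi^2d\mu .$$
It is negative for $\phi=1$. Since $D^2V\ge\gamma_0nI$, the Brascamp--Lieb
inequality \cite{BL} gives $\int|\nabla\phi|^2d\mu\ge\gamma_0n\int\phi^2d\mu$
whenever $\int\phi\,d\mu=0$. As $\kappa<\gamma_0n$, the form is positive definite
on this hyperplane.
\end{pf}

\begin{pfn}{Theorem \ref{t:14}}

\noindent{\bf Step 1:} there is a solution $u\in\mathcal P^+$ with
$\gamma(u)>\gamma_0$.

Keep $\Omega$ and $\lambda$ fixed, and let the exponent $s$ vary in $(1,p]$. For
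any solution $u_s$, the number $\|u_s\|_\infty^{s-1}$ lies between
$\lambda+\lambda_1$ and $Cn^2$. By elliptic estimates, the functions
$u_s/\|u_s\|_\infty$ are relatively compact in $C^2(\bar\Omega)$. As $s\to1$ they
converge to a multiple of $\phi_1$. By Lemmas \ref{l:41} and \ref{l:42}, the
claim holds for $s$ close to $1$.

The set of exponents for which it holds is open, by Lemmas \ref{l:41} and
\ref{l:43} and the implicit function theorem. It is also closed. Indeed, a limit
of such solutions is a solution with $D^2V\ge\gamma_0nI$ and
$\gamma\ge\gamma_0$, and Lemma \ref{l:42} excludes equality. Hence the set
contains $p$.

We record a lower bound for $Z$. For $|y-x_0|\le\frac12$, convexity and Lemma
\ref{l:31} give
$$Z(x)\ge(y-x_0)\cdot\xi(x)-V(y)\ge(y-x_0)\cdot\xi(x)-Cn .$$
Thus $Z\ge\frac12|\xi|-Cn$. Since also $Z\ge n$, we have
\begin{equation}\label{e:Z}
Z\ge c(n+|\xi|).
\end{equation}

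\noindent{\bf Step 2:} every solution $\tilde u$ equals $u$.

We mark with a tilde the quantities attached to $\tilde u$. Let
$\phi=-2\log(\tilde u/u)$ and $M=\sup|\nabla\phi|$. By \eqref{e:bd}, $M$ is
finite. Since $\int u\tilde u\,(u^\alpha-\tilde u^\alpha)=0$, the function $\phi$
vanishes somewhere. Hence
$$|\phi|\le KM,\qquad|\tilde\kappa-\kappa|\le\tfrac\alpha2\bar\kappa KM .$$
We have $\nabla\phi=\tilde\xi-\xi$, and \eqref{e:id} gives
$$
\tilde L\nabla\phi=H\nabla\phi-\tilde\kappa\nabla\phi
-(\tilde\kappa-\kappa)\,\xi .
$$
Only the Hessian $H$ of the solution of Step 1 appears in this formula. Using
$H\ge\gamma_0ZI$ and \eqref{e:Z}, and decreasing $c_0$ once more, we obtain
$$
\tfrac12\tilde L|\nabla\phi|^2\ge\gamma_0Z|\nabla\phi|^2
-\bar\kappa\big(1+\tfrac\alpha2K|\xi|\big)M^2
\ge\gamma_0Z\big(|\nabla\phi|^2-\tfrac14M^2\big).
$$

For $t>0$, the function $|\nabla\phi|^2-t/\tilde u$ attains its maximum at a
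point $x_t\in\Omega$. As $t\to0$, we have $|\nabla\phi(x_t)|\to M$ and
$t/\tilde u(x_t)\to0$. By \eqref{e:id}, at $x_t$,
$$
2\gamma_0Z\big(|\nabla\phi|^2-\tfrac14M^2\big)\le t\,\tilde L(1/\tilde u)
\le Cn^2\,t/\tilde u\longrightarrow0 .
$$
Since $Z\ge n$, this forces $M=0$. Thus $\phi\equiv0$ and $\tilde u=u$. The
remaining assertions follow from Step 1 and Lemma \ref{l:43}.
\end{pfn}

\end{document}
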